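\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\zz{{\bf Z}}
\def\ff{{\bf F}}
\def\qq{{\bf Q}}
\def\cc{{\bf C}}
\def\co{\colon\thinspace}
\def\var{[t^{\pm1}]}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Pretzel knots of mixed sign and mutation]{Metabelian linking forms, pretzel knots of mixed sign, and mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that odd pretzel knots with at least five strands and no cancelling or unit parameters are linearly independent in the topological concordance group, apart from the obvious inverses, under either of two conditions. The first is that fewer than a tenth of the parameters have the minority sign. The second concerns only the Alexander polynomial, and holds for almost all parameters in every pattern of signs. In particular, all the mutants obtained by permuting the parameters of such a knot are linearly independent.

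We also show, when the Alexander polynomials have full degree, that an odd pretzel knot without unit parameters is concordant to one of these knots exactly when it reduces to that knot by cancelling adjacent columns.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic concordance does not see positive mutation. That concordance itself does was shown by Kearton~\cite{kear}, using knots which Livingston~\cite{liv} had separated from their reverses by Casson--Gordon invariants~\cite{cg}. Kirk and Livingston~\cite{kl2,kl3} gave many more examples, including a pair of 4--stranded pretzel knots. Herald, Kirk and Livingston~\cite{hkl} then computed twisted Alexander polynomials from metabelian representations of the knot group, and proved that the 24 mutants of $P(3,7,9,11,15)$ lie in distinct concordance classes.

Later work on pretzel mutants has concentrated on deciding which are slice; see Miller~\cite{mil} in the topological category, and Lecuona~\cite{lec} and Bryant~\cite{bry} in the smooth one. The twisted polynomial obstruction has also been extended, most recently by Brejevs~\cite{bre}. It requires a cover and a prime suited to the knot at hand, which makes it hard to apply to all parameters at once. Here we replace the finite metabelian quotients by an infinite one. This lets us treat any odd number $n\ge5$ of strands, parameters of both signs, and arbitrary connected sums.

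\vskip.1in
\noindent{\bf Odd pretzel knots.}
Concordance is topological and locally flat. An {\it odd pretzel knot} will mean $K=P(a_1,\dots,a_n)$ with $n$ and all $a_i$ odd and all $|a_i|\ge3$, oriented so that the arcs joining the tops of consecutive columns run from left to right. Rotating the list does not change $K$, and the concordance inverse is $-K=P(-a_n,\dots,-a_1)$. Two parameters {\it cancel} if their sum is zero. Deleting a cyclically adjacent cancelling pair preserves the smooth concordance class, by a band move.

Let $\nu$ be the smaller of the numbers of positive and of negative parameters. Let $\Delta\in\zz\var$ be the Alexander polynomial, whose degree means its breadth. Let $\Delta_0$ be the product of the distinct symmetric irreducible factors having odd multiplicity in $\Delta$.

\begin{definition}\label{adm}
An odd pretzel knot is {\it admissible} if $n\ge5$, no two parameters cancel, and at least one of the following holds:
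\begin{itemize}
\item[(a)] $n>10\nu$;
\item[(b)] $\Delta_0$ has leading coefficient other than $\pm1$, and $\deg\Delta+\deg\Delta_0\ge n+3$.
\end{itemize}
\end{definition}

Admissibility does not depend on the order of the parameters. For each odd $n\ge5$ and each pattern of signs, the admissible lists have density one (Section~\ref{examples}).

\vskip.1in
\noindent{\bf Results.}
Our main result, Theorem~\ref{main}, is that a connected sum of admissible knots is slice only if its summands can be grouped into pairs $P(a_1,\dots,a_n)$, $P(-a_n,\dots,-a_1)$, up to rotation. Thus an admissible knot with distinct parameters has $(n-1)!$ linearly independent mutants. The 24 knots of~\cite{hkl} are one instance, with $\nu=0$. Another is given by the 24 mutants of $P(3,7,-9,11,-15)$, all of whose Levine--Tristram signatures vanish.

Theorem~\ref{reduce} allows cancelling parameters. Suppose that $K$ is admissible, that $K'$ is any odd pretzel knot, and that each has Alexander polynomial of degree one less than its number of strands. Then $K'$ is concordant to $K$ if and only if it reduces to $K$ by deleting adjacent cancelling pairs.

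One would like Theorem~\ref{main} for all lists with $\Delta\ne1$ and no adjacent cancelling pair. We do not prove this; in particular, no admissible knot is algebraically slice. Some hypothesis is needed, since Belousov~\cite{bel} has found 5--stranded pretzel knots with odd, noncancelling parameters and $\Delta=1$. All their mutants are slice by Freedman's theorem~\cite{fq}.

\vskip.1in
\noindent{\bf Linking forms.}
We use the metabelian linking forms of Cochran, Orr and Teichner~\cite{cot}; see also~\cite{chl}. For a pretzel knot the relevant module has a presentation linear in $t$. The determinant $D$ of its leading coefficient is a version of the sutured torsion of the Seifert surface complement~\cite{fjr}. In Section~\ref{leading} we show that $D$ is prime and, together with the action of $t$, determines the cyclic order of the parameters. In Section~\ref{homology} we show that $D$ belongs to a single self-dual composition factor of the module. In a slice connected sum this factor must be cancelled by another summand.

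\section{Metabelian representations of pretzel knot groups}\label{reps}

Write $n=2g+1$, $a_i=2k_i+1$ and $\kappa_i=(|a_i|-1)/2$, with indices modulo $n$. Let $m_i$ and $m_i'$ be the meridians of the top and bottom arcs following the $i$th column, and put $x_i=m_{i-1}^{-1}m_i$. As in~\cite{trot}, the knot group $\pi$ has these generators and the relations
$$m_i'=x_i^{k_i}m_{i-1}x_i^{-k_i},\qquad m_{i-1}'=x_i^{k_i+1}m_ix_i^{-k_i-1}.$$
Given the first, the second says that $m_im_i'$ is independent of $i$. Form the amalgam $\pi^+$ by adjoining a square root $s$ of this element, and put $m_i=sF_i$. Then $x_i=F_{i-1}^{-1}F_i$ and
\begin{equation}\label{pres}
\pi^+=\langle s,F_1,\dots,F_n\mid s\,x_i^{k_i}F_{i-1}^{-1}\,s^{-1}=F_ix_i^{k_i}\rangle.
\end{equation}

Let $V$ be the rational Alexander module of $K$, and put $z=(t+1)/(t-1)$. A {\it coefficient module} is a finite dimensional $\qq\var$--module on which no eigenvalue of $t$ is $\pm1$ or a root of unity of order divisible by $4$.

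\begin{lemma}\label{alex}
The module $V$ is a coefficient module, spanned over $\qq$ by the classes of the $x_i$, and up to units
\begin{equation}\label{delta}
\begin{split}
(t+1)\Delta&=\prod\big((k_i+1)t-k_i\big)-\prod\big(k_it-k_i-1\big)\\
&=2^{-n}(t-1)^n\Big(\prod(a_i+z)-\prod(a_i-z)\Big).
\end{split}
\end{equation}
Some diffeomorphism of $(S^3,K)$ preserving both orientations acts on $V$ by $-1$.
\end{lemma}

\begin{proof}
The rational Alexander module $V^+$ of $\pi^+$ has generators $f_i$ and relations
\begin{equation}\label{linear}
t(k_ix_i-f_{i-1})=k_ix_i+f_i,\qquad\text{where } x_i=f_i-f_{i-1}.
\end{equation}
By Mayer--Vietoris, $V\subset V^+$ with quotient $\qq[t]/(t+1)$. Taking the determinant gives the known formula (\ref{delta}); compare~\cite{bel}. The Weierstrass normal form of a nonsingular pencil shows that the $f_i$ span $V^+$ over $\qq$. So the $x_i$ span a subspace of codimension at most one, which must be $V$.

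Modulo $2$ the polynomial (\ref{delta}) has the form $t^j+t^{n-j}$, which is squarefree in $\ff_2\var$. A cyclotomic polynomial of order divisible by $4$ is a square modulo $2$, so it cannot divide $\Delta$.

Finally, rotate by a half turn about the circle through the centers of the columns. This acts on the standard Seifert surface by exchanging its two disks and reversing each band, and so by $-1$ on its first homology.
\end{proof}

Let $Y$ be a coefficient module and $\Gamma=Y\rtimes\langle t\rangle$. Since $t-1$ is invertible, a module map $\rho\co V\to Y$ determines a homomorphism $\pi\to\Gamma$ up to conjugacy. Since $t+1$ is invertible, this extends to $\pi^+$. Conjugate by an element of $Y$ so that $s\mapsto t$, and write $f_i,x_i\in Y$ for the images of $F_i,x_i$. Then $\sum x_i=0$, and (\ref{linear}) becomes
\begin{equation}\label{fx}
2zf_i=(a_i+z)x_i,\qquad 2zf_{i-1}=(a_i-z)x_i.
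\end{equation}

\begin{lemma}\label{roots}
If $K$ is admissible, then $\deg\Delta+\deg\Delta_0\ge n+3$, and $\Delta_0$ has a root which is not a root of unity. In case {\rm(a)} there is such a root on the unit circle.
\end{lemma}

\begin{proof}
Only case (a) needs proof. We may suppose that $\nu$ parameters are negative. At $z=\sqrt{-1}\,v$ with $v>0$, the last factor of (\ref{delta}) is a nonvanishing multiple of $\sin\theta(v)$, where $\theta(v)=\sum\arctan(v/a_i)$. This function runs from $0$ to $(g-\nu+\frac12)\pi$. For $1\le j\le g-\nu$ it therefore crosses $j\pi$ at some $v_j$, and $v_j\ge3\tan(j\pi/n)$. Each crossing gives a conjugate pair of roots of odd multiplicity on the unit circle. So $\deg\Delta_0\ge2(g-\nu)\ge g+2$, which gives the inequality.

Suppose all these roots are roots of unity. A cyclotomic factor of $\Delta$ takes the value $\pm1$ at $1$, and $|t-1|^2=4/(1+v^2)$. As $\Delta$ has at most $g$ pairs of roots, $\prod_j(1+v_j^2)\le4^g$. On the other hand, evaluating $((3+z)^n-(3-z)^n)/2z$ at $z=1$ gives
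$$\prod_{j=1}^g\big(1+9\tan^2(j\pi/n)\big)=(4^n-2^n)/2\ge4^{2g}.$$
This is a contradiction if $\nu=0$. Otherwise use $1+9\cot^2x\le9/x^2$ on $(0,\pi/2)$ and $(2\nu-1)!!\ge(2\nu/e)^\nu$. The last $\nu$ factors have product at most
$$\frac{(6n/\pi)^{2\nu}}{((2\nu-1)!!)^2}\le(2.6\,n/\nu)^{2\nu}<2^{n-1}=4^g,$$
because $(2.6(y+1))^2<2^y$ for $y=(n-1)/\nu\ge10$. So again $\prod_j(1+v_j^2)>4^g$.
\end{proof}

Call $(K,\rho)$ an {\it admissible pair} if $K$ is admissible and $\ker\rho$ is isotropic for the Blanchfield form. The order of $\ker\rho$ times its conjugate then divides $\Delta$. Hence $Y_K=\rho(V)$ has order divisible by $\Delta_0$, and
\begin{equation}\label{dim}
\dim Y_K\ge\tfrac12(\deg\Delta+\deg\Delta_0)\ge g+2.
\end{equation}
Let $Y_0\subset Y$ be the subspace of vectors with finite $t$--orbit. Write $Y=Y_s\oplus Y_s'$, where $Y_s$ is the sum of the primary parts belonging to symmetric irreducible polynomials.

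\begin{lemma}\label{position}
For an admissible pair the following hold.
\begin{enumerate}
\item Any $g+2$ consecutive $x_i$ are linearly independent. In particular, so are any two, and any three of which two are adjacent.
\item If $i\ne j$ then $f_i\ne\pm f_j$.
\item The plane spanned by $x_i$ and $x_{i+1}$ meets $Y_0$ trivially.
\item The projections of $x_i$ and $x_j$ to $Y_s$ are nonzero, and are proportional only if $a_i=a_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials $\prod(a_i+z)$ and $\prod(a_i-z)$ are coprime and agree as operators on $V$. So all $a_i\pm z$ are invertible on $V$. By (\ref{fx}), each $x_i$ and each $f_i$ generates $Y_K$, and
$$(a_i-z)f_i=(a_i+z)f_{i-1},\qquad (a_{i+1}-z)x_{i+1}=(a_i+z)x_i.$$
By (\ref{dim}), no nonzero polynomial in $z$ of degree at most $g+1$ kills a generator.

Suppose $\sum_{l=i}^jc_lx_l=0$ with $c_j\ne0$ and $j-i\le g+1$. Multiplying by $\prod_{l=i+1}^j(a_l-z)$ gives $p(z)x_i=0$ with $\deg p\le g+1$ and $p(a_j)=c_j\prod_{l=i}^{j-1}(a_l+a_j)\ne0$. This proves (1). In (2) we may take $0<j-i\le g$, and equality would make the nonzero polynomial $\prod_{l=i+1}^j(a_l+z)\mp\prod_{l=i+1}^j(a_l-z)$ kill $f_i$.

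A nonzero vector of the plane in (3) is a generator times a nonzero polynomial in $z$ of degree at most one. It survives in the quotient field of $Y_K$ defined by a noncyclotomic factor of $\Delta_0$, so its orbit is infinite.

The projection of $Y_K$ to $Y_s$ is $\qq[z]/(p)$ with $p$ even and of degree at least $4$. Normalize so that $f_0=1$. The product of $x_i$ with its image under $z\mapsto-z$ is then $-4z^2/(a_i^2-z^2)$. If $x_j=cx_i$ we get $c^2(a_j^2-z^2)=a_i^2-z^2$. So $a_j^2=a_i^2$, and hence $a_j=a_i$.
\end{proof}

\section{The leading coefficient}\label{leading}

Write $e^y$ for the basis elements of the group ring $\cc[Y]$. This ring has the automorphism $\sigma(e^y)=e^{ty}$ and the conjugate linear involution $\overline{e^y}=e^{-y}$. It is the union of the Laurent polynomial rings $\cc[\Lambda]$ of the lattices $\Lambda\subset Y$, and coprime elements remain coprime when $\Lambda$ is enlarged. We view its elements as functions on $\Hom(Y,\cc^*)$.

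Put $\langle m\rangle_x=(e^{mx/2}-e^{-mx/2})/(e^{x/2}-e^{-x/2})$, with $\langle m\rangle_0=m$. For any odd pretzel knot and any $\rho$, define
$$\alpha_i=\langle k_i+1\rangle_{x_i},\quad\beta_i=\langle k_i\rangle_{x_i},\quad A=\prod\alpha_i,\quad B=\prod\beta_i,\quad D=A-B.$$
These have integer coefficients and are fixed by the involution. Changing the sign of $x_i$ does not affect them. Changing the sign of $a_i$ replaces $(\alpha_i,\beta_i)$ by $(-\beta_i,-\alpha_i)$.

Substitute $e^{x_i/2}=c_iu^{p_i}$, where $c_i\in\cc^*$ and $p_i$ is a nonzero integer. Then $\alpha_i/\beta_i$ has $2|p_i|(|a_i|-2)$ zeros and poles in $\cc^*$, all simple. The number of zeros minus the number of poles is $2|p_i|\operatorname{sign}a_i$. Consequently:
\begin{itemize}
\item[($*$)] One such factor always has a zero or a pole. So does a product of two, unless $|p_i|=|p_j|$ and $a_i=-a_j$.
\end{itemize}

\begin{lemma}\label{weil}
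Let $K$ be any odd pretzel knot, and suppose the $x_i$ span a space of dimension $d\ge g+2$. For every lattice $\Lambda$ containing the $x_i/2$, the set $\{A=B\ne0\}$ is an irreducible hypersurface in the open subset $\{AB\ne0\}$ of $\Hom(\Lambda,\cc^*)$.
\end{lemma}

\begin{proof}
After splitting off a torus and passing to a cover, we may take $\Lambda$ to be generated by the $x_i/2m$ for some $m$. The functions $u_i=e^{x_i/2m}$ with $x_i\ne0$ embed its torus $\mathbb T$ in a coordinate torus of dimension at most $n$. We count points over $\ff_q$ for large primes $q$. The number is
$$\frac1{q-1}\sum_\psi\ \sum_{u\in\mathbb T(\ff_q),\,AB\ne0}\psi(A/B),$$
where $\psi$ runs over the characters of $\ff_q^*$. The trivial character contributes $q^{d-1}+O(q^{d-2})$.

For $\psi\ne1$, write the indicator function of $\mathbb T(\ff_q)$ as an average of characters $\prod\chi_i(u_i)$. Up to a factor of modulus one, the inner sum becomes an average of products of the sums $\sum_{u_i}\chi_i(u_i)\psi(\alpha_i/\beta_i)$. Since $\alpha_i/\beta_i$ has a simple zero or pole away from $0$ and $\infty$, Weil's bound~\cite[Theorem 5.41]{ln} makes each of these $O(q^{1/2})$, uniformly in the characters.

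As $n/2\le d-\frac32$, the count is $q^{d-1}+O(q^{d-3/2})$. By the Lang--Weil estimate~\cite{lw}, a hypersurface with $c$ geometric components has $cq^{d-1}+O(q^{d-3/2})$ points for infinitely many primes $q$. So the set is a hypersurface and $c=1$.
\end{proof}

A {\it wall} is the set of characters of $Y$ with a prescribed restriction to some line, its {\it direction}. Restriction to a wall maps $\cc[Y]$ onto a copy of the group ring of the quotient by that line. An element is {\it split} if it is a unit times a possibly empty product of binomials $e^y-c$. Factors of split elements are split, and no split element is prime in $\cc[Y]$.

\begin{lemma}\label{walls}
For an admissible pair, the restriction of $D$ to a wall is zero or split if and only if $AB$ vanishes on that wall.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Suppose $AB$ does not vanish on the wall, and write the restriction of $A/B$ in lowest terms as $A_1/B_1$.

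Modulo a line, the $2g+1$ vectors $x_i$ span at least $g+1$ dimensions. So at least two lines in the quotient contain exactly one or two of their nonzero images. By ($*$), the product $A_1B_1$ has binomial factors in two different directions. Modulo a plane the $x_i$ span at least $g$ dimensions, and since $3g>2g+1$ there is still one such line. By ($*$) again, $A_1/B_1$ is not identically $1$ on any wall of the given wall.

Thus $A_1-B_1$ is nonzero and has no binomial factor. If $D$ restricted to a split element, $A_1-B_1$ would be a unit. If neither $A_1$ nor $B_1$ is a unit, they have factors in different directions and hence a common zero, which is impossible. If one is a unit, the other has at most two terms, and only one direction occurs. This too is impossible.
\end{proof}

Call an involution on a field {\it positive} if $\sum u_j\bar u_j=0$ forces all $u_j=0$.

\begin{prop}\label{prime}
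For an admissible pair the following hold.
\begin{enumerate}
\item $D$ is prime in $\cc[Y]$. The fraction field $\KK_D$ of $\cc[Y]/(D)$ has positive involution, and the fraction field $\cc(Y_0)$ of $\cc[Y_0]$ is algebraically closed in it.
\item The Newton polytope of $D$ spans $Y_K$. The primes $\sigma^jD$ are pairwise nonassociate, and a nonzero element is divisible by only finitely many of them.
\item The coefficients of $D$ have no common prime factor, and the same is true of its image in $\cc[Y_s]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{position}(1), $A$ and $B$ are coprime. So Lemma~\ref{weil} shows that $\{D=0\}$ is irreducible for every lattice. We will find a unitary character at which $D=0$ and $dD\ne0$. Then $D$ is prime. Moreover $D$ is real on unitary characters, so its unitary zeros contain a real hypersurface and are Zariski dense in $\{D=0\}$. This gives positivity.

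Suppose some $|a_i|\ge5$. Then $\alpha_i$ and $\beta_i$ are nonconstant, as is one of $\alpha_{i+1},\beta_{i+1}$, say the latter. Choose a unitary character of the plane spanned by $x_i,x_{i+1}$ at which $\alpha_i=\beta_{i+1}=0$, and let $\Theta$ be the set of its extensions to $Y$. By Lemma~\ref{position}(1) no other factor of $AB$ vanishes on $\Theta$. So $D=0$ and $dD\ne0$ at a general point of $\Theta$, which may be taken unitary.

The local ring of $\{D=0\}$ along $\Theta$ is therefore integrally closed, and by Lemma~\ref{position}(3) it contains $\cc(Y_0)$. Any algebraic extension of $\cc(Y_0)$ in $\KK_D$ lies in this ring, and so embeds in the function field of $\Theta$. That field is the fraction field of the group ring of a rational vector space containing $Y_0$, so $\cc(Y_0)$ is algebraically closed in it.

There remains $K=\pm P(3,\dots,3)$. Here $\Delta=\Delta_0$ and $Y_K\cong V$, and $\pm D=\prod2\cos\vartheta_i-1$ with $\sum\vartheta_i=0$. This changes sign on real points. It has only finitely many singular zeros modulo periods, since at these all $\tan\vartheta_i$ agree. So the required character exists. For the last assertion it suffices that $Y_K\cap Y_0=0$. At a root $t$ of $\Delta$, the number $r=(2t-1)/(t-2)$ satisfies $r^n=1$ and $rt+1=2(r+t)$. If $t$ is a root of unity, then $(rt+1)/2$ is an algebraic integer, so $rt=\pm1$. Then either $t=\pm1$ or $r$ has order $6$, and both are impossible.

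(2) If the support of $D$ lay in a subspace missing $x_i$, then $D$ would remain prime on every wall with direction $x_i$, contrary to Lemma~\ref{walls}. So the polytope, which is symmetric about $0$, spans $Y_K$. By Lemma~\ref{roots}, $t$ has infinite order on $Y_K$, so the polytopes of the $\sigma^jD$ are distinct. Their diameters are bounded below, since $t$ has a pair of mutually inverse eigenvalues on $Y_K$. Newton polytopes add under multiplication, which gives the finiteness.

(3) The Newton polytopes of $A$ and $B$ are zonotopes, with coefficients $\pm1$ at the vertices. Their edge lengths in the direction $x_i$ differ, even after projection to $Y_s$, by Lemma~\ref{position}(4). So $A\ne B$ modulo every prime.
\end{proof}

\begin{prop}\label{recover}
Let $(K,\rho)$ and $(K',\rho')$ be admissible pairs with the same $Y$, and suppose $D$ divides $D'$. After a rotation, either the list of $K'$ is $(a_1,\dots,a_n)$ and $\rho'=\pm\rho$, or it is $(-a_n,\dots,-a_1)$.
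\end{prop}

\begin{proof}
By symmetry and Proposition~\ref{prime}, $D'=\pm D$. By Lemma~\ref{walls} the squarefree elements $AB$ and $A'B'$ have the same zeros, so they are associates. The support of $\alpha_i\beta_i$ is an arithmetic progression with $|a_i|-1$ terms and difference $x_i$. Hence there is a bijection $p$ of the indices with $|a'_{p(i)}|=|a_i|$ and $x'_{p(i)}=\epsilon_ix_i$, where $\epsilon_i=\pm1$.

Write $A=A_1A_2$ and $B=B_1B_2$, where $A_1,B_1$ collect the indices with $a'_{p(i)}=-a_i$. Then $D'=\pm(B_1A_2-A_1B_2)$, so $(A_1\mp B_1)(A_2\pm B_2)=0$. Thus no signs change or all do.

If none change, (\ref{fx}) gives $f'_{p(i)}=\epsilon_if_i$ and $f'_{p(i+1)-1}=\epsilon_{i+1}f_i$. By Lemma~\ref{position}(2), $p(i+1)=p(i)+1$ and $\epsilon_{i+1}=\epsilon_i$. If all change, then $f'_{p(i)-1}=-\epsilon_if_i$ and $f'_{p(i+1)}=-\epsilon_{i+1}f_i$, so $p(i+1)=p(i)-1$.
\end{proof}

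\section{Structure of the twisted homology}\label{homology}

Fix an admissible pair, and let $\KK$ be the fraction field of $\cc[Y]$. Let $\OO\subset\KK$ be obtained by inverting every element divisible by none of the $\sigma^jD$. If $f,f'$ have no common factor $\sigma^jD$, then $f+cf'$ is a unit of $\OO$ for all but countably many $c\in\cc$. With Proposition~\ref{prime}(2), this shows that $\OO$ is a principal ideal domain whose primes form one infinite $\sigma$--orbit.

Put $R=\OO[t^{\pm1};\sigma]$. This is a ring with involution containing $\cc[\Gamma]$. A skew Laurent ring over a Dedekind domain with no periodic maximal ideal is a hereditary Noetherian domain~\cite[1.8.5 and 7.11.2]{mr}. Let $\QQ$ be the quotient skew field of $R$. Finitely generated torsion $R$--modules then have finite length, and $X\mapsto\overline{\Hom_R(X,\QQ/R)}$ is an exact duality on them. In this section modules are finitely generated torsion left modules.

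Call $X$ {\it regular} if it is finitely generated over $\OO$. It is then free over $\OO$, since the support of its torsion would be finite and $\sigma$--invariant. So it has a presentation $t-T$ with $T$ invertible over $\OO$, and its dual is also regular.

We measure irregularity by comparing valuations at the two ends of the orbit of $D$, as is done for linear recurrences in~\cite{vh}. Let $X_D$ be the localization of the $\OO$--module $X$ at $(D)$. Choose a finitely generated $\OO$--submodule $X'$ spanning $\KK\otimes_\OO X$. Any two choices, such as $X'$ and $tX'$, agree at all but finitely many primes. So $(t^jX')_D$ takes a constant value $L_+$ for $j\gg0$ and a constant value $L_-$ for $j\ll0$, independent of $X'$. Taking $X'$ to generate $X$ shows that $X_D$ is finitely generated over $\OO_{(D)}$. Put
$$e_\pm(X)=\operatorname{length}(X_D/L_\pm).$$
These numbers are additive in exact sequences, as one sees by intersecting $X'$ with a submodule and projecting it to the quotient. Both vanish exactly when $X$ agrees with $X'$ at almost all primes, that is, when $X$ is regular.

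\subsection{A presentation}
Let $M$ be zero surgery on $K$. Let $N$ be the module with generators $\psi_1,\dots,\psi_n$ and relations
\begin{equation}\label{module}
t(\beta_i\psi_i-\alpha_i\psi_{i-1})=\alpha_i\psi_i-\beta_i\psi_{i-1}.
\end{equation}
We write these as $tB_-\psi=B_+\psi$. Note that $\det B_\pm=\pm D$.

\begin{lemma}\label{fox}
The modules $H_1(M;R)$ and $N$ have the same nonregular composition factors, and $e_+(N)=e_-(N)=1$. If $K'$ is any odd pretzel knot with a map $\rho'$ to $Y$, and $D'$ is divisible by no $\sigma^jD$, then $H_1(M';R)$ is regular.
\end{lemma}

\begin{proof}
Apply the Fox calculus to (\ref{pres}), setting $ds=0$ and $dF_i=e^{f_i/2}\psi_i$. This gives
\begin{align*}
d(F_ix_i^{k_i})&=e^{(k_ix_i+f_i)/2}(\alpha_i\psi_i-\beta_i\psi_{i-1}),\\
d(x_i^{k_i}F_{i-1}^{-1})&=e^{(k_ix_i-f_{i-1})/2}(\beta_i\psi_i-\alpha_i\psi_{i-1}).
\end{align*}
By (\ref{linear}), $\sigma$ carries the second monomial to the first. Hence $N=H_1(\pi^+,\langle s\rangle;R)$.

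If $\gamma\in\Gamma$ is not in $Y$, then $R/R(\gamma-1)$ is regular. The maps $H_1(\pi;R)\to H_1(\pi^+;R)\to N$ are injective, with cokernels contained in $R/R(t^2-1)$ and $R/R(t-1)$. The surjection $H_1(\pi;R)\to H_1(M;R)$ has kernel generated by the longitude, whose class is fixed by the meridian. This proves the first assertion. It also proves the last, since in that case $B'_\pm$ are invertible over $\OO$.

Over $\OO_{(D)}$, the module $N_D$ has generators $t^j\psi$ and relations
$$\sigma^{j+1}(B_-)\,t^{j+1}\psi=\sigma^j(B_+)\,t^j\psi.$$
The matrices $\sigma^j(B_\pm)$ are invertible for $j\ne0$. So $N_D$ is free on $\psi$, and $L_\pm$ is spanned by $B_\pm\psi$.
\end{proof}

It could happen that $e_+$ and $e_-$ are carried by two different composition factors, dual to each other. They would then give no obstruction to slicing. The next result excludes this.

\begin{prop}\label{balanced}
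Every submodule $X\subset N$ satisfies $e_+(X)=e_-(X)$.
\end{prop}

\begin{proof}
On the basis $B_-\psi$ of $\KK\otimes N$, the element $t$ acts by $T=B_+B_-^{-1}$. Let $\KK\otimes X$ have dimension $r$, and let $w$ be its row of Pl\"ucker coordinates, scaled to have coprime entries in $\cc[Y]$. Then $\sigma(w)\bigwedge^rT=\xi w$ for some $\xi\in\KK^*$. Comparing the volumes of $L_+$ and $L_-$ gives
$$e_+(X)-e_-(X)=\sum_j\operatorname{ord}_D\sigma^j(\xi).$$

Put $E=D\bigwedge^rT$ and $E'=D\bigwedge^rT^{-1}$, so that $EE'=D^2$. Up to sign, $E_{IJ}$ is the determinant formed from the rows $I$ of $B_+$ and the rows $J^c$ of $B_-$. The same holds for $E'$ with $B_\pm$ exchanged. So both matrices have entries in $\zz[Y]$. Since the entries of $w$ are coprime, $D\xi$ and $D/\xi$ lie in $\cc[Y]$. Thus $\xi=cD^\delta$ with $c$ a unit and $\delta\in\{-1,0,1\}$. As $t-1$ is invertible on $Y$, multiplying $w$ by a monomial makes $c$ constant. We must exclude the cases
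\begin{align}
\delta=1:&\qquad\sigma(w)E=cD^2w,\qquad\sigma(w)=cwE';\label{plus}\\
\delta=-1:&\qquad cwE'=D^2\sigma(w),\qquad\sigma(w)E=cw.\label{minus}
\end{align}

\smallskip
\noindent{\it Case} (a). We compare degrees in the left hand equations. Let $\lambda$ be a root of $\Delta_0$ on the unit circle which is not a root of unity. Choose a nonzero linear map $\ell\co Y_K\to\cc$ with $\ell(ty)=\lambda\ell(y)$. The equations show that $t$ permutes the finitely many cosets of $Y_K$ meeting the support of $w$. So $\ell$ extends, with the same property, to the span of $Y_K$ and this support.

For $|u|=1$, let $\deg_uf$ be the maximum of $\operatorname{Re}(u\ell(y))$ over the support of $f$. Then $\deg_u\sigma f=\deg_{\lambda u}f$. Put $h_i(u)=\frac12|\operatorname{Re}(u\ell(x_i))|$ and $m_I(u)=\sum_{i\in I}\kappa_ih_i(u)$. If $a_i>0$, the degrees of $\alpha_i$ and $\beta_i$ are $\kappa_ih_i$ and $(\kappa_i-1)h_i$; if $a_i<0$ they are exchanged. So $E_{IJ}$ and $E'_{IJ}$ have degree at most $m_I+m_{J^c}$.

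For (\ref{plus}), put $\Phi(u)=\max_J(\deg_uw_J-m_{J^c}(u))$. Then
$$2\deg_uD+\Phi(u)\le\Phi(\lambda u)+\sum_i\kappa_i\max\big(h_i(u),h_i(\lambda u)\big).$$
For (\ref{minus}), put $\Phi(u)=\max_J(\deg_{\lambda u}w_J-m_{J^c}(u))$; the same inequality holds with $\lambda^{-1}$ in place of $\lambda$. Now average over $u$. Write $\bar h_i$ for the mean of $h_i$, and $\Sigma=\sum\kappa_i\bar h_i>0$. The identity $\max(|p+q|,|p-q|)=|p|+|q|$ shows that the mean of the $i$th maximum is $(|\cos\frac\phi2|+|\sin\frac\phi2|)\bar h_i$, where $\phi=\arg\lambda$. Hence
\begin{equation}\label{upper}
\operatorname{mean}(\deg_uD)\le\Sigma/\sqrt2.
\end{equation}

Suppose that $\nu$ parameters are negative; otherwise exchange $A$ and $B$. Then $\deg_uA=\sum\kappa_ih_i-\sum_{a_i<0}h_i$. If $\nu=0$ this is $\deg_uD$, contradicting (\ref{upper}). In general, take $u$ with all $h_i(u)>0$, and let $y_i=\pm x_i$ have negative degree. Then $B/A$ is a signed monomial times
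$$\prod\left(\frac{1-e^{\kappa_iy_i}}{1-e^{(\kappa_i+1)y_i}}\right)^{\pm1}.$$
The vectors $\kappa_iy_i$ are distinct. Expanding in decreasing degrees therefore gives $\deg_uD\ge\deg_uA-2\min_i\kappa_ih_i$.

Let $z=\sqrt{-1}\,v$ correspond to $\lambda$. By (\ref{fx}), $|\ell(f_i)|$ is independent of $i$, and $\bar h_i$ is proportional to $(a_i^2+v^2)^{-1/2}$. Since $(a-1)/\sqrt{a^2+v^2}$ increases with $a\ge3$, we have $\bar h_j\le\kappa_i\bar h_i$ for all $i,j$. So $\bar h_j\le\Sigma/n$, and for $1\le\nu<n/10$
$$\operatorname{mean}(\deg_uD)\ge\Big(1-\frac{\nu+2}n\Big)\Sigma\ge\tfrac8{11}\Sigma.$$
This contradicts (\ref{upper}).

\smallskip
\noindent{\it Case} (b). We treat the equation $\sigma(w)E=cw$; the equation $\sigma(w)=cwE'$ is handled identically. Expand $e^y=\sum y^m/m!$ for $y\in Y_s'$, and take the lowest homogeneous part of $w$. It satisfies the same equation with $E$ replaced by its image $E_s$ over $\cc[Y_s]$. Its coefficients span a subspace of a symmetric power of $Y_s'\otimes\cc$, and the equation shows that this subspace is $\sigma$--invariant. Applying an eigenfunctional on it gives a nonzero row $w'$ over $\cc[Y_s]$ and a constant $c'\ne0$ with
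$$\sigma(w')E_s=c'w',\qquad D_s^2\,\sigma(w')=c'w'E_s'.$$
Extend any $p$--adic absolute value to $\cc$, and take Gauss norms. By Proposition~\ref{prime}(3), $D_s$ has norm one. The two equations then give $|c'|_p\le1$ and $|c'|_p\ge1$.

Repeat the expansion in the directions of $Y_s$. We find that the value $E(1)$ of $E$ at the trivial character has an eigenvalue $c''$ equal to $c'$ divided by a product of eigenvalues of $t$ on $Y_s$. In particular $c'$ is algebraic, and so it is an algebraic unit. For a nonzero algebraic number $\mu$, let $\|\mu\|$ be the geometric mean of the moduli of its conjugates. This is multiplicative, and equals $1$ on units and on roots of symmetric irreducible polynomials. Therefore $\|c''\|=1$.

On the other hand, put the pencil $tB_-(1)-B_+(1)$ in triangular form. Its determinant is $(t+1)\Delta$ up to units. So every nonzero eigenvalue of $E(1)$ or $E'(1)$ is, up to sign, the leading coefficient of $\Delta$ times the product of a submultiset of the roots of $(t+1)\Delta$. An irreducible factor $p_mt^m+\dots+p_0\in\zz[t]$ from which $j$ roots are taken contributes $|p_m|^{1-j/m}|p_0|^{j/m}\ge1$ to $\|c''\|$. A nonmonic factor of $\Delta_0$ contributes at least $2$. This is a contradiction.
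\end{proof}

\subsection{The distinguished factor}
The group $\Gamma$ is poly-torsion-free-abelian. By~\cite[Proposition 2.10]{cot}, a finite complex which is homology equivalent to a meridian, and is mapped to $\Gamma$ as above, is acyclic over $\QQ$. This applies to knot exteriors, and it follows that $M$ is acyclic too. Poincar\'e duality and the universal coefficient theorem over the hereditary ring $R$ then give a nonsingular linking form on $H_1(M;R)$ with values in $\QQ/R$. The form is hermitian~\cite{cot,pow}.

\begin{prop}\label{factor}
The module $H_1(M;R)$ has exactly one nonregular composition factor $S$, and $S$ is self-dual. If $b$ is a nonsingular hermitian form on $S$, then no orthogonal sum of copies of $(S,b)$ has a nonzero isotropic submodule.
\end{prop}

\begin{proof}
By Lemma~\ref{fox} and Proposition~\ref{balanced}, one factor $S$ has $e_+=e_-=1$ and the others are regular. Duality permutes the factors and preserves regularity, so $S$ is self-dual. A nonzero isotropic submodule of $S^m$ would give endomorphisms $\varphi_j$ of $S$, not all zero, with $\sum\varphi_j^*\varphi_j=0$. So it suffices to show that $\End(S)$ is a field on which the adjoint involution is positive.

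Suppose $S$ has $\OO$--torsion. Then $S\cong R/RD$, and its endomorphisms are the maps $1\mapsto u$ with $u\in\KK_D$. The element $b(1,1)$ is killed by $D$ on both sides, so it equals $c/D$ with $c\in\OO$ prime to $D$. Thus $b(u,u)=u\bar uc/D$, and Proposition~\ref{prime}(1) applies.

Suppose $S$ is $\OO$--torsion free. The fixed field $\KK^\sigma$ lies in $\cc(Y_0)$. Indeed, an invariant fraction in lowest terms can be rescaled by a monomial so that its numerator and denominator have $t$--invariant supports. So $\KK^\sigma$ is central in $R$, and $\cc(Y_0)/\KK^\sigma$ is a cyclic Galois extension generated by $\sigma$. Its degree is not divisible by $4$, because $Y$ is a coefficient module.

The action of the division ring $\End(S)$ on the length one module $S_D/L_+$ gives a $\KK^\sigma$--linear embedding $\iota\co\End(S)\to\KK_D$. The characteristic polynomial of an endomorphism acting on $\KK\otimes S$ is fixed by $\sigma$. So Proposition~\ref{prime}(1) puts the image of $\iota$ in $\cc(Y_0)$.

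Now $\varphi\mapsto\overline{\iota(\varphi^*)}$ is a second $\KK^\sigma$--embedding, so it equals $\tau\iota$ for some power $\tau$ of $\sigma$. The square of $\tau$ fixes the image of $\iota$. Replacing $\tau$ by an odd power, we may assume that $\tau^2=1$ on $Y_0$. The adjoint is thus the restriction of the involution $u\mapsto\tau\bar u$ of $\cc(Y_0)$. This involution becomes complex conjugation at each character which is unitary on the $+1$ eigenspace of $\tau$ and positive on the $-1$ eigenspace. Such characters are Zariski dense, so it is positive.
\end{proof}

\section{Knot slicing obstructions}

A {\it metabolizer} is a submodule equal to its own orthogonal complement.

\begin{theorem}\label{obstruction}
Let $K_1,\dots,K_m$ be odd pretzel knots whose connected sum is slice, with $K_1$ admissible. There are a coefficient module $Y$ and maps $\rho_j\co V_j\to Y$ with the following properties.
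\begin{enumerate}
\item The kernel of $\bigoplus V_j\to Y$ is a metabolizer for the sum of the Blanchfield forms. In particular each $\ker\rho_j$ is isotropic.
\item Let $R$ be the ring defined by $(K_1,\rho_1)$. For some $j$, the element $D_j$ is divisible by some $\sigma^lD_1$, and $H_1(M_j;R)$ is not isometric to $H_1(M_1;R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The standard cobordism from $\bigsqcup M_j$ to zero surgery on the connected sum has the homotopy type of the $M_j$ glued along meridians. Attach the exterior of a slice disk to obtain $W$, with $\partial W=\bigsqcup M_j$ and $H_1(W)=\zz$. The Alexander module of $W$ is killed by an integer polynomial with value $1$ at $1$. So $H_1(W;\qq\var)$ has no eigenvalue $\pm1$. Let $Y$ be its quotient by the primary summands belonging to roots of unity of order divisible by $4$. By Lemma~\ref{alex}, passing to this quotient does not change the kernel of the map from $\bigoplus V_j$. We obtain a homomorphism $\pi_1(W)\to\Gamma$ inducing the $\rho_j$.

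Take coefficients in $\qq\var$ or, once (1) is known, in $R$. All the pieces of $W$ are acyclic over the quotient field, and hence so is $W$. Duality identifies $H_2(W,\partial W)\to H_1(\partial W)$ with the dual of $H_1(\partial W)\to H_1(W)$. So the kernel of the latter map is a metabolizer, as in~\cite[Theorem 4.4]{cot}. This proves (1), and gives a metabolizer $L$ of $\bigoplus H_j$, where $H_j=H_1(M_j;R)$.

Let $S$ be the factor of $H_1$ given by Proposition~\ref{factor}. If (2) fails, then by Lemma~\ref{fox} every $H_j$ having $S$ as a factor is isometric to $H_1$. Choose maximal isotropic submodules $I_j\subset H_j$ compatibly with these isometries, and put $I=\bigoplus I_j$. Each $I_j^\perp/I_j$ is anisotropic, and so is an orthogonal sum of simple modules. The factors of $I_1$ and of $H_1/I_1^\perp$ are dual to each other, so $S$ survives in $I_1^\perp/I_1$, with some form $b$.

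The $S$--isotypic part of $I^\perp/I$ is thus a nonzero sum of copies of $(S,b)$. But $((L\cap I^\perp)+I)/I$ is a metabolizer of $I^\perp/I$, and its $S$--isotypic part is a metabolizer of that sum. This contradicts Proposition~\ref{factor}.
\end{proof}

\section{Pretzel knots}\label{examples}

\begin{theorem}\label{main}
A connected sum of admissible knots is topologically slice if and only if its summands can be grouped into pairs which, after rotation, have the form $P(a_1,\dots,a_n)$, $P(-a_n,\dots,-a_1)$. Equivalently, the admissible lists, taken up to rotation and this inversion, are a basis of a free abelian subgroup of the topological concordance group.
\end{theorem}

\begin{proof}
Such pairs are slice. Remove as many as possible from a slice sum, and suppose that $K_1,\dots,K_m$ remain, with $m\ge1$. Apply Theorem~\ref{obstruction}. Every $(K_j,\rho_j)$ is an admissible pair, and $\sigma^lD_1$ is the leading coefficient for $(K_1,t^l\rho_1)$. Take $j$ as in (2). Since no inverse pair remains, Proposition~\ref{recover} gives $K_j=K_1$ and $\rho_j=\pm t^l\rho_1$.

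The factor $t^l$ is realized by conjugation in $\Gamma$, and the sign by the diffeomorphism of Lemma~\ref{alex}. So $H_1(M_j;R)$ is isometric to $H_1(M_1;R)$, a contradiction.
\end{proof}

Since $n$ is odd, no rearrangement of a list is the inverse of another. This gives the following.

\begin{corollary}
The rearrangements of an admissible list, taken up to rotation, are linearly independent in the topological concordance group. If the parameters are distinct, these mutants generate $\zz^{(n-1)!}$. \qed
\end{corollary}

\subsection{Examples}
By (\ref{delta}), factoring $\Delta$ amounts to factoring
$$p(z)=\Big(\prod(a_i+z)-\prod(a_i-z)\Big)\Big/2z.$$
If $p(1)\ne0$, then $\Delta$ has degree $n-1$ and leading coefficient $p(1)/2^{n-1}$.

For $P(3,7,-9,11,-15)$ we get $p=z^4-238z^2+12141$. This is irreducible, since neither $119^2-12141=2020$ nor $12141$ is a square. The leading coefficient of $\Delta$ is $744$. So (b) holds, and the 24 mutants generate $\zz^{24}$. The roots of $p$ are real, so all Levine--Tristram signatures vanish. By contrast, $P(3,-7,9,-11,15)$ has $p=(z^2-4z-93)(z^2+4z-93)$ and is not admissible.

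With the $a_i$ as variables, $p$ is linear in $a_1$ with coprime coefficients, and so is irreducible. By the quantitative Hilbert irreducibility theorem~\cite[\S3.4]{ser}, it stays irreducible on a set of integer points of density one. The conditions $a_i+a_j=0$ and $p(1)\in\{0,\pm2^{n-1}\}$ define hypersurfaces. So for odd $n\ge5$ and any pattern of signs, a set of lists of density one is admissible by (b).

\subsection{Cancelling parameters}
Say that an odd pretzel knot with $n$ strands has {\it full degree} if $\deg\Delta=n-1$. By (\ref{delta}), this is unaffected by permuting parameters or by inserting cancelling pairs.

\begin{theorem}\label{reduce}
Let $K$ and $K'$ be odd pretzel knots of full degree, with $K$ admissible. Then $K'$ is topologically concordant to $K$ if and only if its list reduces to a rotation of the list of $K$ by successive deletions of cyclically adjacent cancelling pairs. In that case the knots are smoothly concordant.
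\end{theorem}

\begin{proof}
Sufficiency is clear. For necessity, replace $K'$ by its inverse, so that $K\#K'$ is slice, and apply Theorem~\ref{obstruction}. Primes will denote the data of $K'$. The metabolizer has dimension $g+g'$, and it projects onto $(\ker\rho)^\perp\subset V$ with kernel $\ker\rho'$. Hence
$$\dim Y_{K'}-g'=\dim Y_K-g\ge2,$$
and Lemma~\ref{weil} applies to $K'$. After multiplying $\rho$ by a power of $t$, we know that $D$ divides $D'$. So $D'$ is a positive power of $D$ times a split element.

Comparing Newton polytopes gives $Y_K\subset Y_{K'}$. The metabolizer therefore projects onto $V$, so $\rho$ is injective. Thus the only relation among the $x_i$ is $\sum x_i=0$, and $\dim Y_{K'}/Y_K=g'-g$.

Write $A'/B'=A_1/B_1$ in lowest terms, so that $D$ divides $A_1-B_1$. On a wall where $A_1$ or $B_1$ vanishes, $D$ restricts to a split element. By Lemma~\ref{walls} the direction of that wall is some $x_i$. Group the factors $\alpha'_j/\beta'_j$ according to the line containing $x'_j$. The product on each line other than the $\qq x_i$ is then constant. Let $\varphi_i$ be the product on $\qq x_i$.

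Use logarithmic coordinates $\vartheta_i=\log e^{x_i}$, with $\sum\vartheta_i=0$. Let $p_i(\vartheta_i)$ and $q_i(\vartheta_i)$ be the logarithmic derivatives of $\alpha_i/\beta_i$ and $\varphi_i$. Both $A/B$ and $A'/B'$ equal $1$ along $\{D=0\}$. So at a general point of this hypersurface, $\sum q_i\,d\vartheta_i$ is a multiple of $\sum p_i\,d\vartheta_i$, and the $n$ points $(p_i,q_i)$ lie on a nonvertical line. Any three of the $\vartheta_i$ vary independently on $\{D=0\}$, because the Newton polytope of $D$ has dimension $n-1\ge4$. The $p_i$ are nonconstant, so the line is fixed: $q_i=\mu p_i+c$ for constants $\mu,c$. Here $\mu\ne0$, since $A'/B'$ is nonconstant. Taking residues, the divisor of $\varphi_i$ is $\mu$ times that of $\alpha_i/\beta_i$.

So each of the $n$ lines $\qq x_i$ contains a nonzero $x'_j$. The $x'_j$ outside $Y_K$ occupy at least $g'-g$ lines, with at least two on each by ($*$). Since $n'=n+2(g'-g)$, equality holds throughout. There is exactly one $x'_j$ on each $\qq x_i$. The rest lie in pairs on lines which are independent modulo $Y_K$.

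If $g'=g$, the divisors show that $\mu=\pm1$ and that the list of $K'$ is a rearrangement of $(\mu a_1,\dots,\mu a_n)$. Then $K'$ is admissible, and Theorem~\ref{main} finishes the proof.

If $g'>g$, consider one of the pairs $x'_i,x'_j$. By ($*$) and $\sum x'_l=0$, we have $a'_j=-a'_i$ and $x'_j=-x'_i$. Equation (\ref{fx}) gives $f'_{j-1}=f'_i$ and $f'_{i-1}=f'_j$. So the $x'_l$ sum to zero on each of the two cyclic intervals strictly between $i$ and $j$. Each interval therefore consists of whole pairs, together with all or none of the $n$ unpaired indices. Among all such intervals containing no unpaired index, take a shortest. It is empty, since a pair inside it would bound a shorter one. So $K'$ has an adjacent cancelling pair. Delete it and use induction on $g'$.
\end{proof}

For example, $P(3,-3,5,-5,3,7,9,11,15)$ is smoothly concordant to $P(3,7,9,11,15)$, while its mutant $P(3,5,-3,-5,3,7,9,11,15)$ is not even topologically concordant to it.

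\begin{thebibliography}{99}

\bibitem{bel} Y. Belousov, {\it Explicit formulas for the Alexander polynomial of pretzel knots}, arXiv:2502.10370.

\bibitem{bre} V. Brejevs, {\it A stable twisted Alexander polynomial obstruction to sliceness}, arXiv:2612.45477.

\bibitem{bry} K. Bryant, {\it Slice implies mutant ribbon for odd 5--stranded pretzel knots}, Algebr. Geom. Topol. {\bf 17} (2017), 3621--3664.

\bibitem{cg} A. Casson and C. Gordon, {\it Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. {\bf 62}, Birkh\"auser, 1986, 181--199.

\bibitem{chl} T. Cochran, S. Harvey and C. Leidy, {\it Knot concordance and higher-order Blanchfield duality}, Geom. Topol. {\bf 13} (2009), 1419--1482.

\bibitem{cot} T. Cochran, K. Orr and P. Teichner, {\it Knot concordance, Whitney towers and $L^2$--signatures}, Ann. of Math. {\bf 157} (2003), 433--519.

\bibitem{fq} M. Freedman and F. Quinn, {\it Topology of 4--manifolds}, Princeton University Press, 1990.

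\bibitem{fjr} S. Friedl, A. Juh\'asz and J. Rasmussen, {\it The decategorification of sutured Floer homology}, J. Topol. {\bf 4} (2011), 431--478.

\bibitem{hkl} C. Herald, P. Kirk and C. Livingston, {\it Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. {\bf 265} (2010), 925--949.

\bibitem{vh} M. van Hoeij, {\it Finite singularities and hypergeometric solutions of linear recurrence equations}, J. Pure Appl. Algebra {\bf 139} (1999), 109--131.

\bibitem{kear} C. Kearton, {\it Mutation of knots}, Proc. Amer. Math. Soc. {\bf 105} (1989), 206--208.

\bibitem{kl2} P. Kirk and C. Livingston, {\it Twisted knot polynomials: inversion, mutation and concordance}, Topology {\bf 38} (1999), 663--671.

\bibitem{kl3} P. Kirk and C. Livingston, {\it Concordance and mutation}, Geom. Topol. {\bf 5} (2001), 831--883.

\bibitem{lw} S. Lang and A. Weil, {\it Number of points of varieties in finite fields}, Amer. J. Math. {\bf 76} (1954), 819--827.

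\bibitem{lec} A. Lecuona, {\it On the slice-ribbon conjecture for pretzel knots}, Algebr. Geom. Topol. {\bf 15} (2015), 2133--2173.

\bibitem{ln} R. Lidl and H. Niederreiter, {\it Finite fields}, second edition, Cambridge University Press, 1997.

\bibitem{liv} C. Livingston, {\it Knots which are not concordant to their reverses}, Quart. J. Math. Oxford {\bf 34} (1983), 323--328.

\bibitem{mr} J. McConnell and J. Robson, {\it Noncommutative Noetherian rings}, Grad. Stud. Math. {\bf 30}, Amer. Math. Soc., 2001.

\bibitem{mil} A. N. Miller, {\it Distinguishing mutant pretzel knots in concordance}, J. Knot Theory Ramifications {\bf 26} (2017); arXiv:1502.05077.

\bibitem{pow} M. Powell, {\it Twisted Blanchfield pairings and symmetric chain complexes}, Q. J. Math. {\bf 67} (2016), 715--742.

\bibitem{ser} J.-P. Serre, {\it Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{trot} H. Trotter, {\it Non-invertible knots exist}, Topology {\bf 2} (1963), 275--280.

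\end{thebibliography}

\end{document}
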